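# Sharp limits for the replacement of an Ising distribution by a Cox distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Cox distribution generates binary spins independently from a Gaussian latent field. Wohrer has argued, from weak coupling expansions and simulations, that it can stand in for an Ising distribution precisely in the mean field domain. This article determines when the replacement is valid throughout the paramagnetic phase of the zero-field Sherrington–Kirkpatrick model. Accuracy is measured in total variation on typical blocks of $k$ spins out of $N$. An explicit Cox distribution is asymptotically exact for $k=o(N^{3/4})$, provided that the inverse temperature is at most $\beta_*=(1-2/\pi)^{-1/2}-1\simeq0.659$. No Cox distribution reaches larger blocks. For $\beta_*<\beta<1$, where mean field theory still holds, the attainable size drops to $o(N^{1/2})$, which independent spins already achieve. The exponent $3/4$ survives up to $\beta=1$ only if the parameters may change from block to block.

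## 1. Introduction

Correlated binary data, such as neural spike trains, are often described by an Ising distribution. Since it is costly to sample and to fit, a latent Gaussian model is commonly used in its place [2–4]. In the *Cox distribution* with parameters $(\mu,\Sigma)$, one draws $r\sim\mathcal N(\mu,\Sigma)$, and then independent spins $s_i\in\{-1,1\}$ with $E(s_i|r)=\tanh r_i$. Replacing $\tanh$ by the sign function gives the *dichotomized Gaussian*, a limit of Cox distributions.

Wohrer [1] asked when this replacement is justified. He wrote the Ising distribution as a latent variable model, approximated its latent field by a Gaussian, and related the resulting equations to the adaptive TAP method [5]. He concluded that the two families are interchangeable exactly when mean field methods work. The evidence was an expansion to fourth order in the couplings, and simulations of pair correlations, in which the variational Cox approximation showed a systematic bias.

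Neighbouring questions now have rigorous answers. In the Sherrington–Kirkpatrick (SK) model, the TAP formula for the covariance matrix holds for all $\beta<1$ [6,7], and iterative samplers cover the same range [8]. Arnese and Lacker [9] give conditions under which typical blocks of coordinates are nearly independent, with sharp size $o(N^{1/2})$ for smooth, strongly log-concave measures. It is also known that some binary covariance matrices admit no dichotomized Gaussian [10]. The constant $2/\pi$ of the arcsine law governs this obstruction, as it does in semidefinite rounding and in the geometry of correlation matrices [11]. To my knowledge, no earlier result determines how well the Cox family can approximate a disordered Ising distribution.

I solve this problem for the reference model of [1]. Section 2 states the result. Section 3 constructs the approximation, and Section 4 proves that it cannot be improved. Supporting computations are in the Appendices. No numerical evidence is used.

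## 2. The Ising distribution on blocks of spins

### Generative model for the couplings

Let $J$ be symmetric with zero diagonal and independent entries $J_{ij}\sim\mathcal N(0,\beta^2/N)$ for $i<j$. I consider
$$P(s)\propto\exp\Big(\frac12s^\top Js+\frac{J_0}{2N}\Big(\sum_is_i\Big)^2\Big),\qquad 0<\beta<1,\quad 0\le J_0<1 .$$
This is the paramagnetic phase of the SK model. In [1], $\beta$ is written $J$.

### Measure of fit

Write $P_A$ for the marginal on a block $A$ of spins, and define
$$\delta_k^{\rm loc}=\operatorname*{avg}_{|A|=k}\ \inf_Q\ {\rm TV}(P_A,Q),\qquad \delta_k^{\rm glob}=\inf_Q\ \operatorname*{avg}_{|A|=k}\ {\rm TV}(P_A,Q_A).$$
The infima run over all Cox distributions, on $A$ and on all $N$ spins respectively. Their parameters may depend on $J$ in any way. Limits of Cox distributions, such as the dichotomized Gaussian, do not change the infima.

**Theorem.** *Let $k=k_N\le N$ and $\beta_*=(1-2/\pi)^{-1/2}-1$. With convergence in probability over the couplings:*

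*(a) For every $\beta<1$, $\delta_k^{\rm loc}\to0$ if and only if $k=o(N^{3/4})$.*

*(b) For $\beta\le\beta_*$, $\delta_k^{\rm glob}\to0$ if and only if $k=o(N^{3/4})$.*

*(c) For $\beta_*<\beta<1$, $\delta_k^{\rm glob}\to0$ if and only if $k=o(N^{1/2})$.*

### Notation and reductions

Both errors are nondecreasing in $k$, and $\delta^{\rm loc}_k\le\delta^{\rm glob}_k$. It is therefore enough to treat $k\le N^{3/4}$. In that range $J_0$ has a vanishing effect (Appendix A), so I set $J_0=0$.

Put $\varepsilon=k/N$. The symbol $\lesssim$ hides constants independent of $N$, $k$ and the distribution being compared with $P$. For a matrix $X$, $X^\circ$ is its off-diagonal part, $X_A$ its block on $A$, and $\|X\|$, $\|X\|_F$ its operator and Frobenius norms. The spin means and covariances of a Cox distribution are $(m,C)$.

The Hellinger distance, $H^2(P,Q)=\sum_s(\sqrt{P(s)}-\sqrt{Q(s)})^2$, satisfies ${\rm TV}\le H$ and $H^2\le\min(2\,{\rm TV},{\rm KL})$. When $H\le1/2$, every function $F$ obeys
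$$(E_PF-E_QF)^2\le3H^2\,({\rm Var}_PF+{\rm Var}_QF).\tag{1}$$
To see this, center $F$ at the midpoint of its two means, write $P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$, and apply Cauchy–Schwarz.

I use the *planted* law of the couplings, as in [12]. Draw $x$ uniformly in $\{-1,1\}^N$, then independent $J_{ij}\sim\mathcal N(\beta^2x_ix_j/N,\beta^2/N)$. Given $J$, the vector $x$ has law $P$. The density of the planted $J$ with respect to the original one is the partition function divided by its mean. For $\beta<1$, its logarithm converges to a Gaussian whose mean is minus half its variance [13]. By Le Cam's first lemma, the two laws of $J$ are mutually contiguous. Statements in probability thus hold under both or under neither. The symbol $\mathbb E$ denotes the planted expectation.

## 3. Cox approximations to the Ising distribution

### Mean field covariance

The TAP covariance matrix is
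$$G=\big((1+\beta^2)I-J\big)^{-1}.$$
Let $N^{0.6}\le k\le N^{3/4}$ and $A=\{1,\dots,k\}$. For a suitable constant $K$, the following event $\Omega$ has probability tending to one:
$$\|J\|\le2\beta+N^{-0.4},\qquad\max_{i,j}|G_{ij}-\delta_{ij}|\le N^{-0.4},\qquad\max_j\|G_{A\cup\{j\}}-I\|\le K\sqrt\varepsilon.\tag{2}$$

This follows from standard random matrix facts [14]. Adding a diagonal of norm $O(\sqrt{\log N/N})$ turns $J$ into a multiple of a GOE matrix. Its norm is at most $2\beta+N^{-0.45}$ with high probability, and its resolvent has normalized trace $1+O_P(1/N)$. Its eigenvectors are Haar distributed. By concentration on the sphere and a net argument, a block $S$ of the resolvent differs from the normalized trace times $I$ by $O((\sqrt{|S|}+u)/\sqrt N)$, except with probability $2e^{-u^2}$. Take $u=\log N$ and a union bound.

By the semicircle law, the spectral distribution of $G$ converges to a law with support $[(1+\beta)^{-2},(1-\beta)^{-2}]$.

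### Calibrated Cox distribution

Let $f(z)=\tanh(\sigma z)$ or $f(z)={\rm sign}(z)$, and let $a=E[Zf(Z)]$ with $Z$ standard normal. Define $Q^\star$ by
$$z\sim\mathcal N(0,R),\qquad R=I+G^\circ/\lambda,\qquad E(s_i|z)=f(z_i).\tag{3}$$
Three choices are needed, all with $\lambda=a^2+O(N^{-0.4})$.

- *One block, any $\beta<1$.* Take $\sigma=1$ and $\lambda=a^2$. On $\Omega$, the block $R_A$ is close to $I$, so $Q^\star_A$ is well defined.
- *All spins, $\beta<\beta_*$.* As $\sigma\to\infty$, $a^2\to2/\pi$. Fix $\sigma$ such that $a^2>1-(1+\beta)^{-2}$, and take $\lambda=a^2$.
- *All spins, $\beta=\beta_*$.* Take $f={\rm sign}$ and $\lambda=2/\pi+3N^{-0.4}$.

In the last two cases, (2) shows that the full matrix $R$ is positive definite for large $N$.

**Proposition 1.** *For each choice and $N^{0.6}\le k\le N^{3/4}$,*
$$\mathbb E\big[\mathbf 1_\Omega\,H^2(P_A,Q^\star_A)\big]\lesssim k^4/N^3 .$$

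### Conditional magnetizations

The reason is that both distributions predict a new spin almost as a Gaussian vector of covariance $G$ would.

Let $t<k$ and $A'=\{1,\dots,t\}$, with complement $B$. Let $\Omega'\supset\Omega$ be the event (2) with $A'$ in place of $A$ and $\varepsilon$ unchanged. Put $\hat m_j=E(s_j|s_{A'})$. Appendices A and B prove, for $P$ and for $Q^\star$ respectively, that
$$\mathbb E\Big[\mathbf 1_{\Omega'}\,E\Big(\big|\hat m_B-G_{BA'}G_{A'}^{-1}s_{A'}\big|^2+\sum_{j\in B}\hat m_j^6\Big)\Big]\lesssim N\varepsilon^3.\tag{4}$$

*Proof of Proposition 1.* Let $\ell_{t+1}=G_{t+1,A'}G_{A'}^{-1}s_{A'}$. Let $\Pi$ be the law on $A$ that draws the spins in order, giving $s_{t+1}$ the conditional mean $\ell_{t+1}$ clipped to $[-\frac12,\frac12]$.

The KL divergence between two spins with means $u$ and $v$ is at most $(u-v)^2/(1-v^2)$. Clipping is 1-Lipschitz and moves $u\in[-1,1]$ by at most $4|u|^3$. For $P'=P_A$ or $Q^\star_A$, the chain rule therefore gives
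$${\rm KL}(P'\|\Pi)\lesssim\sum_{t<k}E_{P'}\big[(\hat m_{t+1}-\ell_{t+1})^2+\hat m_{t+1}^6\big].$$
The law of $J$ and the event $\Omega'$ are invariant under permutations of $B$. By (4), each term has expectation $O(\varepsilon^3)$ on $\Omega$. The triangle inequality for $H$ concludes. ∎

Exchangeability and monotonicity in $k$ now give the sufficiency in (a) and (b).

For (c), Appendix A also gives $\mathbb E\,\hat m_j^2\lesssim t/N+N^{-1/2}$. By the chain rule, the expected divergence from $P_A$ to the uniform law is $O(k^2/N+k/\sqrt N)$. The uniform law is a Cox distribution with $\Sigma\to0$, so $k=o(N^{1/2})$ suffices.

## 4. Limits of the Cox approximation

### Weakly correlated Cox distributions

A competing Cox distribution is arbitrary, so its regularity must be deduced from its fit. Normalize its latent field by
$$\omega_i=\max(1,\sqrt{\Sigma_{ii}}),\qquad z_i=r_i/\omega_i,\qquad f_i(z)=\tanh(\omega_iz).$$
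Write $z\sim\mathcal N(\nu,\Lambda)$, $\rho=\Lambda^\circ$ and $\alpha_i=Ef_i'(z_i)$. Let $\rho_i$ be row $i$ of $\rho$, and let $D_iF=\frac12(F|_{s_i=1}-F|_{s_i=-1})$. The following lemmas are proved in Appendix C, with absolute constants.

**Lemma 2.** *One always has $\alpha_i^2\Lambda_{ii}\le2/\pi$. There is $\delta_0>0$ such that, if $|m_i|,|m_j|\le\frac12$ and $|C_{ij}|\le\delta_0$, then*
$$|\nu_i|\lesssim|m_i|,\qquad|\rho_{ij}|\lesssim|C_{ij}|,\qquad C_{ij}=\alpha_i\alpha_j\rho_{ij}+O(\rho_{ij}^2).$$
*If $\max_i|m_i|\le\frac12$ and $\|C^\circ\|\le\delta_0$, then $\|\rho\|\lesssim\|C^\circ\|$ and $\|\rho\|\le\frac12$.*

**Lemma 3.** *If $\|\rho\|\le\frac12$, then ${\rm Var}_QF\le7\sum_iE_Q(D_iF)^2$ for every $F$. Moreover ${\rm KL}(Q\|Q^0)\lesssim|\nu|^2$, where $Q^0$ is obtained by setting $\nu=0$.*

**Lemma 4.** *There is $\delta_1>0$ with the following property. Let $Q^\star$ be a Cox distribution with zero means and $\|C^{\star\circ}\|\le\delta_1$. Every Cox distribution $Q$ with $H(Q,Q^\star)\le\delta_1$ satisfies*
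$$|m|+\|C^\circ-C^{\star\circ}\|_F\lesssim H(Q,Q^\star).$$

In the rest of this section, $Q^\star$ is the one-block version of (3). Its covariances are $C^\star_{ij}=G_{ij}+O(|G_{ij}|^3)$ for $i\ne j$ (Appendix B). In particular, $\|C_A^{\star\circ}\|\lesssim\sqrt\varepsilon$ on $\Omega$.

### The two-spin obstruction

I prove the necessity in (c). By monotonicity, suppose that $k=\lfloor c\sqrt N\rfloor$ with $c>0$, and that along a subsequence a single $Q$ has vanishing average error. Define
$$Y_{ij}=\alpha_i\alpha_j\Lambda_{ij},\qquad e_{ij}=(Y_{ij}-G_{ij})^2,\qquad e(A)=\sum_{i<j\in A}e_{ij}.$$
The matrix $Y$ is positive semidefinite with diagonal at most $2/\pi$. Hence $e_{ij}\le1$ for $i\neq j$ and large $N$.

Let $A$ be a uniformly random block of size $k$. By Proposition 1 and monotonicity, $H(Q_A,Q^\star_A)\to0$ in probability. Lemma 4 gives $|m_A|\to0$ and $\|C_A^\circ-C_A^{\star\circ}\|_F\to0$. Since $k^2\max_{i\ne j}G_{ij}^4\to0$, also $\sum_{i\ne j\in A}C_{ij}^4\to0$. Lemma 2 then gives $e(A)\to0$ in probability.

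Fix a typical $J$, so that only $A$ is random. Put $d_i=\frac{k-1}{N-1}\sum_{j\ne i}e_{ij}$ and $U=\{i:d_i\le1\}$.

Given $i\in A$, the sum $\sum_{j\in A\setminus i}e_{ij}$ has mean $d_i$ and second moment at most $d_i+d_i^2$. If $i\notin U$, it exceeds $1/2$ with probability at least $1/8$, by the Paley–Zygmund inequality. Taking for $i$ a uniform element of $A$ shows that $|U|=N-o(N)$.

Next let $X=e(A\cap U)$. Separating identical, adjacent and disjoint pairs gives $EX^2\le3EX+(EX)^2$. Since $X\to0$ in probability, Paley–Zygmund forces $EX\to0$. As $EX=\frac{k(k-1)}{N(N-1)}e(U)$, this means
$$\|Y_U^\circ-G_U^\circ\|_F^2=o(N).\tag{5}$$

Now $Y_U^\circ\succeq-(2/\pi)I$. By (5), the Hoffman–Wielandt inequality and interlacing, only $o(N)$ eigenvalues of $G^\circ$ lie below any fixed number smaller than $-2/\pi$. But $\|G^\circ-(G-I)\|\to0$, so a positive fraction lie in every neighbourhood of $(1+\beta)^{-2}-1$. Therefore $(1+\beta)^{-2}\ge1-2/\pi$, that is, $\beta\le\beta_*$. ∎

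### The four-spin obstruction

I now prove the necessity in (a), and hence in (b). Let $k=\lfloor cN^{3/4}\rfloor$ with $0<c\le1$, and $A=\{1,\dots,k\}$. Suppose that $\delta^{\rm loc}_k\to0$ along a subsequence. By exchangeability, there are Cox distributions $Q$ on $A$ with $H(P_A,Q)\to0$ in probability.

*Step 1: regularity of $Q$.* Split $A$ into $p$ nearly equal parts, and let $S$ range over unions of two parts. By Proposition 1, $\sum_SH^2(P_S,Q_S^\star)$ has expectation $O(p^{-2})$ on an event of probability tending to one. Apply Lemma 4 on each $S$ and sum the squared bounds. Letting $N\to\infty$ and then $p\to\infty$ gives
$$|m|+\|C^\circ-C^{\star\circ}\|_F\to0\quad\text{in probability.}$$
By Lemma 2, $|\nu|\to0$ and $\|\rho\|\to0$. Also $|\rho_i|\lesssim\sqrt\varepsilon+\Delta_i$, where $\sum_i\Delta_i^2\to0$. With probability tending to one, therefore,
$$\sum_i|\rho_i|^u\lesssim k\,\varepsilon^{u/2},\qquad u=2,3,6.\tag{6}$$
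By Lemma 3, I may replace $Q$ by $Q^0$, which has the same $\rho$. From now on $\nu=0$, and $C$ is the covariance of this centered distribution.

*Step 2: a test under $P$.* For $n\notin A$, let $v_n=(J_{ni})_{i\in A}$. For $d=2,4$, define
$$F_d(s)=\sum_{n\notin A}\ \sum_{\substack{i_1,\dots,i_d\in A\\ \text{distinct}}}\ \prod_{b=1}^dJ_{ni_b}s_{i_b}.$$
Given the planted $x$, the variables $J_{ni}x_i$ are independent with law $\mathcal N(\beta^2x_n/N,\beta^2/N)$. The terms of $F_d(x)$ indexed by $n$ are thus independent, with a law that does not depend on $x$. In the second moment of one term, pairs of tuples sharing $b$ indices contribute $O(\varepsilon^{2d-b})$. Hence
$$\mathbb EF_d(x)=(1+o(1))\,N\beta^{2d}\varepsilon^d,\qquad{\rm Var}\,F_d(x)\lesssim N\varepsilon^d.\tag{7}$$
Note that $N\varepsilon^2\to\infty$ and $N\varepsilon^4\to c^4$.

*Step 3: the same test under $Q$.* Let $w_n=v_n^\top C^\circ v_n$ and $W=\sum_nw_n^2$. Appendix D proves
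$$\begin{aligned}E_QF_2&=\textstyle\sum_nw_n,&{\rm Var}_QF_2&=O_P(N\varepsilon^2),\\ E_QF_4&=3W+o_P(1),&{\rm Var}_QF_4&=O_P(1)+O(W).\end{aligned}\tag{8}$$
The factor 3 is Wick's rule. Under a Cox distribution, the field $v_n^\top s$ exerted on an outside spin is nearly Gaussian. Under $P$, it is shifted by $\pm\beta^2\varepsilon$ according to the sign of that spin, and (7) has a factor 1 instead.

*Step 4: contradiction.* By (7), ${\rm Var}_PF_d=O_P(N\varepsilon^d)$ and $E_PF_2=(1+o_P(1))N\beta^4\varepsilon^2$. Applying (1) to $F_2$ shows that $\sum_nw_n$ has the same asymptotics. By Cauchy–Schwarz,
$$W\ge\frac1N\Big(\sum_nw_n\Big)^2=(1+o_P(1))\,\beta^8c^4 .$$
Applying (1) to $F_4$ gives $E_PF_4=3W+o_P(1)(1+\sqrt W)$. This exceeds $2\beta^8c^4$ with probability tending to one. Yet by (7), $E_PF_4$ is bounded in $L^2$ and its mean tends to $\beta^8c^4$. This is impossible, and the theorem is proved. ∎

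## 5. Discussion

The conclusion of [1] holds in a strong local form. Throughout the paramagnetic phase, a Cox distribution reproduces the entire joint law of $o(N^{3/4})$ spins, far beyond the range of independent spins. It fails in two other respects. A single Cox distribution loses this advantage at $\beta_*$, strictly inside the mean field domain. And the full Ising distribution ($k=N$) is never approximated with vanishing total variation error, however small the fixed value of $\beta$.

The calibration (3) matters. The recipe of [1] matches the moments of the latent field. With a constant self-coupling $d>2\beta$ and the TAP covariance, it reads $\Sigma=J'+J'GJ'$, where $J'=J+dI$. Put $g=1+\beta^2+d$. Then $J'=gI-G^{-1}$, so $\Sigma=g^2G-gI$ and
$$Y_{ij}=(g\alpha)^2G_{ij}\,(1+o(1))\quad(i\ne j),\qquad\alpha=E\cosh^{-2}\big(\sqrt{g(g-1)}\,Z\big).$$
Gaussian integration by parts and the strict Cauchy–Schwarz inequality give $g(g-1)\alpha^2<1-\alpha$, which is equivalent to $g\alpha<1$. The correlations are therefore too small by a fixed factor, consistent with the bias reported in [1]. Since $\|G_U^\circ\|_F^2$ is of order $N$, condition (5) fails. This recipe thus stops at $k=o(N^{1/2})$ for every $\beta$.

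The theorem does not cover external fields, structured or sparse couplings, or parameters outside the paramagnetic phase. For other delocalized couplings, it is natural to conjecture that the threshold is reached when the lower spectral edge of the adaptive TAP covariance equals $1-2/\pi$.

## Appendix A. Cavity method in the planted model

In this appendix and the next, $A$ stands for the pinned set $A'$, of size $t$.

### Overlap bound

Consider a planted system of $N$ or $N-1$ spins, with coupling variance $\beta^2/N$. Let $s$ be drawn from its Gibbs distribution conditioned on $s_A=x_A$. Given $(J,x_A)$, the vectors $x$ and $s$ are two independent samples of this conditional law. I claim that
$$\mathbb E\,|x^\top s/N|^3\lesssim(t/N+N^{-1/2})^3.\tag{9}$$

Let $L(y)=\exp\sum_{i<j}(J_{ij}y_iy_j-\beta^2/2N)$. Let $Z_A$ be its average over uniform $y$ with $y_A=x_A$, and $Z_{A,u}$ the contribution of $|x^\top y|\ge u$. Given $x_A$, the density of $J$ relative to the original law is $Z_A$, so $\mathbb EZ_A^{-1}=1$. Also $\mathbb E[L(y)|x]\le e^{\beta^2(x^\top y)^2/2N}$. Therefore
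$$\mathbb P(|x^\top s|\ge u)=\mathbb E\frac{Z_{A,u}}{Z_A}\le\mathbb E\sqrt{\frac{Z_{A,u}}{Z_A}}\le\Big(E_y\,e^{\beta^2(x^\top y)^2/2N}\mathbf 1_{|x^\top y|\ge u}\Big)^{1/2}.$$
Here $x^\top y=t+S$, where $S$ is a sum of at most $N$ independent signs, and $Ee^{bS^2/2N}\le(1-b)^{-1/2}$ for $b<1$. Fix $b\in(\beta^2,1)$. For $u\ge K_1t$ with $K_1$ large, $bS^2\ge(\beta^2+\kappa)(x^\top y)^2$ on the indicated event, for some $\kappa>0$. The probability is then $O(e^{-\kappa u^2/4N})$, which proves (9).

### Linearized TAP equation

Fix $i\notin A$. Let $\langle\cdot\rangle$ be the pinned Gibbs average of the system without spin $i$. Put $h(s)=\sum_{j\neq i}J_{ij}s_j$ and $V=\beta^2(N-1)/N$. With $\hat m_A=x_A$, the exact cavity formulas are
$$\hat m_i=\frac{\langle\sinh h\rangle}{\langle\cosh h\rangle},\qquad\xi_i:=(1+V)\hat m_i-(J\hat m)_i=\frac{\langle\varphi(h)\rangle}{\langle\cosh h\rangle},$$
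where $\varphi(h)=(1+V)\sinh h-h\cosh h$.

Given $x_A$ and the other couplings, row $i$ has density $e^{-V/2}\langle\cosh h\rangle$ relative to its original Gaussian law, whose expectation I write $E_0$. Since $\langle\cosh h\rangle\ge1$,
$$\mathbb E\xi_i^2\le\mathbb E\big\langle E_0\,\varphi(h(s^1))\varphi(h(s^2))\big\rangle,\qquad\mathbb E\hat m_i^6\le\mathbb E\Big\langle E_0\prod_{b=1}^6\sinh h(s^b)\Big\rangle .$$
Under $E_0$, the fields of the replicas $s^b$ are centered Gaussians with variance $V$ and correlations $q_{bb'}=s^{b\top}s^{b'}/(N-1)$.

The function $\varphi$ is odd, and $E_0\varphi'(h)=E_0[V\cosh h-h\sinh h]=0$. Its Hermite expansion starts at degree 3, so the first Gaussian expectation is $O(|q_{12}|^3)$. The second equals
$$2^{-6}\sum_{\eta\in\{\pm1\}^6}\Big(\prod_b\eta_b\Big)\exp\Big(3V+V\sum_{b<b'}\eta_b\eta_{b'}q_{bb'}\Big).$$
Terms of degree at most two in $q$ cancel, so it is $O(\sum_{b<b'}|q_{bb'}|^3)$. By (9),
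$$\mathbb E\xi_i^2+\mathbb E\hat m_i^6\lesssim(t/N+N^{-1/2})^3 .$$
Hölder's inequality gives the bound on $\mathbb E\hat m_i^2$ used in Section 3.

Finally,
$$\big((1+\beta^2)I-J_B\big)\hat m_B-J_{BA}x_A=\xi_B+\beta^2\hat m_B/N .$$
On $\Omega'$ the matrix on the left has a bounded inverse, and $((1+\beta^2)I-J_B)^{-1}J_{BA}=G_{BA}G_A^{-1}$. This proves (4) for $P$.

### The ferromagnetic term

Let $t=o(N)$ and $M(s)=N^{-1/2}\sum_is_i$. Restoring $J_0$ reweights $P$ by $\chi=e^{J_0M^2/2}\ge1$.

The law of $(x,s)$ above is invariant under flipping any pair $(x_i,s_i)$. Given the products $x_is_i$, the vector $x$ is thus uniform. By (9) and the central limit theorem, $M(x)$ and $M(s)$ converge to independent standard normals. For bounded continuous $\psi$, the first two moments then show that $E(\psi(M)|J,x_A)\to E\psi(Z)$ in $L^2$.

The variable $\chi(x)$ is uniformly integrable, because $J_0<1$. Hence $E(\chi|J,x_A)\to(1-J_0)^{-1/2}$ in $L^1$. The reweighting therefore changes $P_A$ by $o_P(1)$ in total variation.

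## Appendix B. Conditional magnetizations of the calibrated distribution

Work on $\Omega'$. Let $\Phi(y,\tau)=Ef(y+\tau Z)$. It is odd in $y$, and has bounded derivatives of every order for $\tau\in[\frac12,1]$. If $1-\tau\lesssim\varepsilon$, then
$$\Phi=ay+O(|y|^3+\varepsilon|y|),\qquad\partial_y\Phi=a+O(y^2+\varepsilon).\tag{10}$$

For $j\in B$, the law of $z_j$ given $z_A$ is $\mathcal N(y_j,\tau_j^2)$. Here $y_B=R_{BA}R_A^{-1}z_A$, and ${\rm Var}\,y_j=1-\tau_j^2\lesssim\varepsilon$ by (2). Since $\hat m_j=E(\Phi(y_j,\tau_j)|s_A)$, Jensen's inequality gives $E\hat m_j^6\lesssim\varepsilon^3$. With $\hat z=E(z_A|s_A)$, (10) gives
$$E\big|\hat m_B-aR_{BA}R_A^{-1}\hat z\big|^2\lesssim N\varepsilon^3.\tag{11}$$

For $i\in A$, the law of $z_i$ given $z_{A\setminus i}$ is $\mathcal N(y_i,\tau_i^2)$. Now $y_A=Tz_A$ with $\|T\|\lesssim\sqrt\varepsilon$, and again ${\rm Var}\,y_i=1-\tau_i^2\lesssim\varepsilon$. Bayes' formula gives
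$$E(z_i|z_{A\setminus i},s_A)=y_i+\frac{\tau_i^2s_i\,\partial_y\Phi(y_i,\tau_i)}{1+s_i\Phi(y_i,\tau_i)}=as_i+(1-a^2)y_i+\zeta_i .$$
For $|y_i|$ below a small constant, (10) gives $|\zeta_i|\lesssim y_i^2+\varepsilon$. The complementary event has probability $O(\varepsilon^4)$, and $E\zeta_i^4\lesssim1$ by Jensen's inequality. Thus $E\zeta_i^2\lesssim\varepsilon^2$.

Conditioning on $s_A$ gives $(I-(1-a^2)T)\hat z=as_A+E(\zeta|s_A)$. So $\hat z$ is a linear function of $s_A$, up to a mean square error $O(k\varepsilon^2)=O(N\varepsilon^3)$. Since $\|R_{BA}R_A^{-1}\|\lesssim1$, (11) shows that the same holds for $\hat m_B$.

The best linear approximation of $\hat m_B$ is $C^\star_{BA}(C^\star_A)^{-1}s_A$. The Hermite expansion of the odd function $f$ gives $C^\star_{ij}=a^2R_{ij}+O(|R_{ij}|^3)$ for $i\ne j$. The remainders have row sums $O(N^{-0.4})$, so $\|C^\star-G\|\lesssim N^{-0.4}$. Replacing $C^\star$ by $G$ costs a squared error $O(kN^{-0.8})$, which is $O(N\varepsilon^3)$ for $k\ge N^{0.6}$. This proves (4) for $Q^\star$.

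## Appendix C. General Cox distributions

Call site $i$ *hard* if $\omega_i>1$, in which case $\Lambda_{ii}=1$. Call it *soft* otherwise, in which case $f_i=\tanh$. If $\|\rho\|\le\frac12$, then
$$z_{\rm soft}=Mz_{\rm hard}+\zeta,\qquad M=\Lambda_{\rm soft,hard}\Lambda_{\rm hard}^{-1},\qquad\|M\|\le1,\tag{12}$$
with $\zeta$ Gaussian and independent of $z_{\rm hard}$.

For at most four sites with all $|\rho_{ij}|\le\frac18$, and derivatives of bounded orders $d_i$,
$$\Big|E\prod_if_i^{(d_i)}(z_i)\Big|\lesssim1 .\tag{13}$$
Indeed, integrate by parts in the hard variables. The derivatives fall on their nondegenerate Gaussian density or, through (12), on factors $\tanh$. I also use Price's identity: differentiating such an expectation in $\rho_{ij}$ differentiates $f_i$ and $f_j$ once each.

### Proof of Lemma 2

Integration by parts gives $\alpha_i\sqrt{\Lambda_{ii}}=E[Zf_i(\nu_i+\sqrt{\Lambda_{ii}}Z)]\le E|Z|=\sqrt{2/\pi}$.

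The mean $m_i$ is odd and increasing in $\nu_i$, and tends to 1 uniformly in the other parameters. So $|m_i|\le\frac12$ bounds $|\nu_i|$. Its derivative $\alpha_i$ is twice the density at 0 of $z_i+\xi/\omega_i$, where $\xi$ has density $\frac12\cosh^{-2}$. For bounded $\nu_i$ this is bounded below, by the Gaussian part at hard sites and by the logistic part at soft sites. Hence $\alpha_i\gtrsim1$ and $|\nu_i|\lesssim|m_i|$.

By (13), $C_{ij}=\alpha_i\alpha_j\rho_{ij}+O(\rho_{ij}^2)$ near $\rho_{ij}=0$. Also $C_{ij}$ is nondecreasing in $\rho_{ij}$, since $f_i',f_j'\ge0$. For $\delta_0$ small, $|C_{ij}|\le\delta_0$ thus forces $|\rho_{ij}|\lesssim|C_{ij}|$. The remainders have row sums $O(\|C^\circ\|^2)$, which gives the last assertion after decreasing $\delta_0$. ∎

### Proof of Lemma 3

I condition on the latent field, following the strategy of Bauerschmidt and Bodineau [15] for the Ising distribution. Given $z$ the spins are independent, so $E\,{\rm Var}(F|z)\le\sum_iE(D_iF)^2$.

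The function $\tilde F(z)=E(F|z)$ has derivatives $f_i'(z_i)E(D_iF|z)$. Write $z=\nu+\Lambda^{1/2}(\sqrt u\,g_0+\sqrt{1-u}\,g_1)$, with $g_0,g_1$ independent standard Gaussian vectors. The Gaussian interpolation formula for the variance gives
$${\rm Var}\,\tilde F\le\|\Lambda\|\int_0^1\sum_iE\Big[E\big(f_i'(z_i)D_iF\,\big|\,g_0\big)^2\Big]du .$$
We have $E(f_i'(z_i)|g_0)\le(1-u)^{-1/2}$. At soft sites this holds because $f_i'\le1$. At hard sites it holds because $\int f_i'=2$ and the conditional variance is $1-u$. Cauchy–Schwarz and $\|\Lambda\|\le\frac32$ yield
$${\rm Var}\,\tilde F\le3\sum_iE\big[f_i'(z_i)(D_iF)^2\big].$$

Since $D_iF$ does not depend on $s_i$, it remains to show that $E(f_i'(z_i)|s_j,\,j\ne i)\le2$ at hard sites. Condition further on the other hard fields. The density $\pi$ of $z_i$ is then proportional to a Gaussian density of variance at least $\frac12$, multiplied by
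$$E_\zeta\prod_{j\ \rm soft}\Big(1+s_j\tanh\big((Mz_{\rm hard})_j+\zeta_j\big)\Big).$$
The logarithm of the product has second derivative at least $-\|M\|^2\ge-1$ in $z_i$. Averaging over $\zeta$ preserves this bound, because mixtures of log-convex functions are log-convex. Hence $(\log\pi)''\ge-3$. Expanding around the maximum of $\pi$ and integrating gives $\sup\pi\le1$. As $\int f_i'=2$, the variance inequality follows.

For the second assertion, compare the joint laws of $(z_{\rm hard},\zeta-E\zeta,s)$ under $Q$ and $Q^0$. The hard fields contribute $\frac12\nu_{\rm hard}^\top\Lambda_{\rm hard}^{-1}\nu_{\rm hard}$ to the divergence. The soft spins contribute at most $\frac12|\nu_{\rm soft}-M\nu_{\rm hard}|^2$. ∎

### Proof of Lemma 4

Write $H=H(Q,Q^\star)$. Every $|m_i|$ and every $|C_{ij}|$ with $i\neq j$ is $O(\delta_1)$.

Suppose that a set $S$ has $\|C_S^\circ\|\le\delta_0$. By Lemma 2, Lemma 3 applies to both marginals on $S$. Inequality (1) for linear functions gives $|m_S|\lesssim H$. Thus $E\,s_Ss_S^\top$ has bounded operator norm under both laws.

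For $F=s_S^\top Xs_S$, with $X$ symmetric and of zero diagonal, Lemma 3 then gives ${\rm Var}\,F\le28E|Xs_S|^2\lesssim\|X\|_F^2$. Applying (1) and optimizing over $X$ yields
$$|m_S|+\|C_S^\circ-C_S^{\star\circ}\|_F\lesssim H .$$
For $\delta_1$ small, it follows that $\|C_S^\circ\|\le\delta_0/3$.

The hypothesis $\|C_S^\circ\|\le\delta_0$ holds when $|S|\le2$. For $|S|\ge3$, padding with zeros,
$$C_S^\circ=\frac1{|S|-2}\sum_{i\in S}C^\circ_{S\setminus i}.$$
By induction, its norm is at most $3\cdot\delta_0/3$. The hypothesis therefore holds for every $S$, including the full set. ∎

## Appendix D. Moments of the test under a Cox distribution

Here $Q$ is the centered distribution of Section 4. By (13) and (6), $\|C^\circ\|\lesssim\|\rho\|\to0$ and $\|C^\circ\|_F^2\lesssim N^{1/2}$.

Let $\theta$ be the tensor $\sum_{n\notin A}v_n^{\otimes4}$ restricted to distinct indices. Under the original law of $J$, second moments give
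$$\|\theta\|_F^2=O_P(N\varepsilon^4)=O_P(1),\qquad\Big\|\Big(\sum_nv_nv_n^\top\Big)^\circ\Big\|_F^2=O_P(N\varepsilon^2).$$
With probability tending to one, also $\max_n|v_n|^2\le2\varepsilon$ and $J_{\max}:=\max_{i,j}|J_{ij}|\le N^{-1/2}\log N$. The assertions of (8) on $F_2$ follow from the definition of $w_n$ and Lemma 3.

### Wick terms and variance

Let $\Theta_{ij}=\sum_{i',j'}\theta_{iji'j'}C_{i'j'}$. For $i\ne j$, inclusion–exclusion gives
$$\Theta_{ij}=\sum_nv_{ni}v_{nj}\Big(w_n-2v_{ni}(C^\circ v_n)_i-2v_{nj}(C^\circ v_n)_j+2v_{ni}v_{nj}C_{ij}\Big).$$
The last three terms contribute $O(NJ_{\max}^2\varepsilon+NJ_{\max}^4N^{1/2})=o(1)$, both to $\|\Theta\|_F$ and to $\sum_{i,j}\Theta_{ij}C_{ij}$. The first term has Frobenius norm at most $\|J\|^2\sqrt W$. Thus
$$\sum_{i,j}\Theta_{ij}C_{ij}=W+o(1),\qquad\|\Theta\|_F\lesssim\sqrt W+o(1).$$
Odd polynomials have zero mean under $Q$, and $E_QD_iD_jF_4=12\,\Theta_{ij}$. Iterating Lemma 3 gives ${\rm Var}_QF_4\lesssim\|\Theta\|_F^2+\|\theta\|_F^2$, as stated in (8).

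### Fourth cumulant

We have $E_QF_4=3\sum_{i,j}\Theta_{ij}C_{ij}+\langle\theta,\kappa\rangle$, where $\kappa$ is the fourth cumulant tensor on distinct indices. It remains to show that $\langle\theta,\kappa\rangle=o_P(1)$.

On distinct indices, $\kappa$ equals the joint cumulant of the variables $f_i(z_i)$. The Brydges–Kennedy tree formula [16] writes it as a sum over the trees on the four sites. A tree with degrees $d_i$ contributes the product of $\rho_{ij}$ over its edges, times an average of $E\prod_if_i^{(d_i)}(z_i)$. The average is over Gaussian laws in which each $\rho_{ij}$ is multiplied by a factor in $[0,1]$.

By (13), each average is within $O(\|\rho\|)$ of its value at $\rho=0$. The $f_i$ are odd and $\nu=0$, so this value vanishes unless all degrees are odd, that is, unless the tree is a star. With $b_{ij}=\alpha_j\rho_{ij}$ and $\gamma_i=Ef_i'''(z_i)=O(1)$,
$$\kappa_{iji'j'}=\gamma_i\,b_{ij}b_{ii'}b_{ij'}+(\text{three similar terms})+\mathcal R_{iji'j'} .$$
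For stars and for paths, the sum over indices of the squared edge products is at most $\sum_i|\rho_i|^6$. For paths this uses $2|\rho_i|^2|\rho_j|^2\le|\rho_i|^4+|\rho_j|^4$. By (6), $\|\mathcal R\|_F^2\lesssim\|\rho\|^2k\varepsilon^3\to0$, so $\langle\theta,\mathcal R\rangle=o_P(1)$.

For the stars, fix $i$ and $n$, and let $p_u=\sum_j(v_{nj}b_{ij})^u$. The sum over the three distinct leaves is $p_1^3-3p_1p_2+2p_3$, which is $O((p_1^2+p_2)|v_n||b_i|)$. Moreover $\sum_n(p_1^2+p_2)\le2\|J\|^2|b_i|^2$. By (6), the stars contribute at most a constant times
$$J_{\max}\sqrt\varepsilon\sum_i|\rho_i|^3\lesssim J_{\max}\,k\varepsilon^2\lesssim N^{-1/4}\log N .$$
This completes the proof of (8).
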